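\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newcommand{\Z}{\mathds{Z}}
\newcommand{\N}{\mathds{N}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\VV}{\mathds{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the spectral dimension]{A short proof of the spectral dimension of one-dimensional critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Huang showed that the return probability of simple random walk on critical long-range percolation on $\Z$ has order $n^{-1/(1+\delta)}$, up to constants in mean and up to logarithmic factors almost surely. Here $\delta$ is the resistance exponent of Ding, Fan and Huang. We give a short proof of this theorem. It starts from two estimates of Ding, Fan and Huang on which the original proof also rests, and compares the number of returns before a fixed time with the number before a hitting time. It needs no higher moments of resistances, no chaining, no resistance balls and no general heat kernel theorem.
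\end{abstract}

\maketitle

\section{Introduction}

Long-range percolation (LRP) on $\Z$ is self-similar when the probability of an edge decays like the inverse square of its length. Shortcuts then appear on every scale, and the random walk is governed by an exponent with no known formula. This note concerns the step that leads from the growth of effective resistances in this model to the decay of return probabilities.

Fix $\beta>0$. The $\beta$-LRP model is the random graph on $\Z$ that contains all nearest-neighbour edges, and in which the pairs $\{i,j\}$ with $|i-j|>1$ are joined independently, with probabilities
\begin{equation}\label{model}
1-\exp\left\{-\beta\int_i^{i+1}\!\int_j^{j+1}\frac{\dd u\,\dd v}{|u-v|^2}\right\}.
\end{equation}
We write $\PP$ and $\EE$ for probability and expectation over the graph. Its law is translation invariant, and since $1-e^{-t}\le t$, the mean degree satisfies
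\begin{equation}\label{degree}
\mu:=\EE[\deg(0)]\le 2+2\beta\int_0^1\!\int_2^\infty\frac{\dd v\,\dd u}{(v-u)^2}=2+2\beta\log 2.
\end{equation}
In particular the graph is almost surely locally finite.

Given the graph, let $(X_n)_{n\ge0}$ be the walk that moves to a uniformly chosen neighbour at each step. Its law and expectation when $X_0=x$ are $\bP_x$ and $\bE_x$, and its heat kernel is
\[
p_n(x,y)=\frac{\bP_x[X_n=y]}{\deg(y)},\qquad n\ge0.
\]
The quenched and annealed spectral dimensions are the following limits, when they exist:
\[
d_s^{(q)}(\beta)=-2\lim_{n\to\infty}\frac{\log p_{2n}(0,0)}{\log n},\qquad
d_s^{(a)}(\beta)=-2\lim_{n\to\infty}\frac{\log \EE[p_{2n}(0,0)]}{\log n}.
\]

Ding, Fan and Huang \cite{DFH25} proved that effective resistances at Euclidean scale $N$ have order $N^\delta$ for some $\delta=\delta(\beta)\in(0,1)$. We give a new proof of the following result of Fan and Huang \cite[Theorem 1.1]{FH25}.

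\begin{theorem}\label{main}
Let $\beta>0$. There are constants $c_1,c_2,c_3,c_4,\gamma\in(0,\infty)$, depending only on $\beta$, with the following properties.
\begin{itemize}
\item[\rm(1)] Almost surely, for every $x\in\Z$ and all sufficiently large $n$,
\[
c_1n^{-\frac1{1+\delta}}(\log n)^{-\gamma}\le p_{2n}(x,x)\le c_2n^{-\frac1{1+\delta}}(\log n)^{\gamma}.
\]
\item[\rm(2)] For every $x\in\Z$ and every $n\in\N$,
\[
c_3n^{-\frac1{1+\delta}}\le \EE[p_{2n}(x,x)]\le c_4n^{-\frac1{1+\delta}}.
\]
\end{itemize}
Consequently $d_s^{(a)}(\beta)=2/(1+\delta)$, and $d_s^{(q)}(\beta)=2/(1+\delta)$ almost surely.
\end{theorem}

\begin{remark}
(1) We take two estimates from \cite{DFH25}: an upper bound on the mean resistance between two points, and a lower tail bound for the resistance from a point to the complement of an interval. They are stated in Section \ref{inputs}. Both are also taken as known in \cite{FH25}, and we do not reprove them. No result proved in \cite{FH25} is used.

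(2) Apart from these two estimates, we use only translation invariance and $\mu<\infty$. The theorem therefore holds for any connected random graph on $\Z$ with these four properties, whether or not its edges are independent.
\end{remark}

Both sides of Theorem \ref{main} come from an \emph{upper} bound on one quantity, the truncated Green function $g_n(0,0)=\sum_{k<n}p_k(0,0)$. On any graph and for any finite set $A$, it is at most $n/\#A$ plus the average of the resistances $R(0,y)$ over $y\in A$. This bound is linear in the resistances, so their first moments suffice. Moreover, if $0\in A$, the walk leaves $A$ by time $n$ with probability at most $g_n(0,0)/R(0,A^c)$. So the same upper bound confines the walk to an interval, which forces it to return often. We prove these two inequalities in Section \ref{general} and apply them in Section \ref{proof}.

\subsection{Related work}

Consider LRP on $\Z^d$ with edge probabilities of order $|x-y|^{-s}$. Berger \cite{B02} studied recurrence and transience for $d=1,2$. Heat kernel bounds were obtained by Kumagai and Misumi \cite{KM08} for $d=1$, $s>2$, and by Crawford and Sly \cite{CS12} for $d<s<\min\{d+2,2d\}$. Can, Croydon and Kumagai \cite{CCK22} determined the spectral dimension outside the case $(d,s)=(1,2)$, which they posed as a question. It was answered in \cite{FH25}, after the resistance estimates of \cite{DFH24,DFH25}.

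The proof in \cite{FH25} has four stages. A multiscale induction bounds all moments of the two-point resistance. Chaining extends these bounds to the resistance diameter of an interval. Tail estimates follow for the volume of a resistance ball and for the resistance to its complement. Finally, the general theorems of \cite{KM08}, which extend those of \cite{BJKS08}, give the heat kernel bounds. Here the first three stages are not needed, and the last is replaced by a direct argument. The longer route does give geometric information that ours does not.

More recently, Fan, Huang and Kumagai \cite{FHK26} sharpened the resistance tails and proved that the quenched heat kernel fluctuates. Their heat kernel criteria are again in terms of resistance balls. B\"aumler and Hutchcroft \cite{BH26} proved by a soft argument that a resistance exponent exists for a large class of self-similar models, and Lee \cite{Lee23} established relations between exponents for unimodular networks. These statements about exponents allow errors $n^{o(1)}$, which Theorem \ref{main} does not.

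Our tools are elementary and have close precedents. Bounding a truncated Green function by splitting at a hitting time is an argument of Aldous and Fill \cite[Proposition 6.16]{AF02}, adapted by Oliveira and Peres \cite[Section 3.2]{OP18}. Li, Liu and Peres \cite[Lemma 4.3]{LLP26} average two-point resistances over a set, in an analytic form, to bound return probabilities on a graph built from the uniform spanning forest. Our exit inequality is a relative of an estimate of Croydon \cite[Lemma 4.2]{Cr18}, which is also proved with local times but involves the volume of a small resistance ball. Lemma \ref{standard} and the final Borel--Cantelli argument are standard; see \cite{BJKS08,KM08}. What we add is the observation that, once the exit inequality is expressed through $g_n(0,0)$, these tools prove the whole theorem with no control of the maximal resistance in an interval.

\medskip
\noindent{\bf Notational conventions.} The positive integers are denoted by $\N$ and the cardinality of $A$ by $\#A$. Intervals of vertices consist of integers; for instance $[0,N)=\{0,\dots,N-1\}$.

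\section{Estimates on a general graph}\label{general}

In this section $(V,E)$ is a deterministic, infinite, connected, locally finite graph with a marked vertex $0$. The walk and its heat kernel are defined as above, and $p_n(x,y)=p_n(y,x)$ by reversibility. For $y\in V$ and $A\subset V$, put
\[
T_y=\inf\{k\ge0:X_k=y\},\qquad \tau_A=\inf\{k\ge0:X_k\notin A\},\qquad \VV(A)=\sum_{z\in A}\deg(z).
\]
The effective resistance from $x$ to a nonempty set $B\not\ni x$ is given by
\[
\frac1{R(x,B)}=\inf\Big\{\sum_{\{u,v\}\in E}(f(u)-f(v))^2:\ f(x)=1,\ f|_B=0\Big\}.
\]
We set $R(x,y)=R(x,\{y\})$ and $R(x,x)=0$. By definition, enlarging $B$ cannot increase the resistance, and passing to a subgraph cannot decrease it.

For $n\in\N$ and $t\in\{0,1,\dots,\infty\}$, define the truncated Green function and the local time at $0$ by
\[
g_n(x,y)=\sum_{k=0}^{n-1}p_k(x,y),\qquad L_t=\frac{\#\{0\le k<t:\ X_k=0\}}{\deg(0)},
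\]
so that $\bE_x[L_n]=g_n(x,0)$. We use one textbook fact about electrical networks \cite[Section 2.2]{LP16}: for every finite $A\ni0$,
\begin{equation}\label{green}
\bE_0[L_{\tau_A}]=R(0,A^c)\in(0,\infty).
\end{equation}
It implies that
\begin{equation}\label{green-point}
\bE_0[L_{T_y}]\le R(0,y)\qquad\text{for all }y\in V.
\end{equation}
Indeed, both sides vanish if $y=0$. Otherwise take finite sets $A_j\ni0$ increasing to $V\setminus\{y\}$. Then $\tau_{A_j}\uparrow T_y$ and $R(0,A_j^c)\le R(0,y)$, so \eqref{green-point} follows by monotone convergence.

The next lemma is the core of the proof.

\begin{lemma}\label{key}
For every $n\in\N$ and every finite set $A\ni0$,
\begin{align}
g_n(0,0)&\le\frac1{\#A}\Big(n+\sum_{y\in A}R(0,y)\Big),\label{average}\\
\bP_0[\tau_A\le n]&\le\frac{g_n(0,0)}{R(0,A^c)}.\label{exit}
\end{align}
\end{lemma}

\begin{proof}
Let $y\in A$. Since $L_n\le L_{T_y+n}$, the strong Markov property at $T_y$ and \eqref{green-point} give
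\[
g_n(0,0)\le \bE_0[L_{T_y}]+\bP_0[T_y<\infty]\,\bE_y[L_n]\le R(0,y)+g_n(0,y).
\]
Summing over $y\in A$ proves \eqref{average}, because $\sum_y g_n(0,y)\le\sum_y g_n(0,y)\deg(y)=n$.

For \eqref{exit}, note that the local time does not grow before $T_0$. Hence, by \eqref{green}, for every $x\in A$,
\[
\bE_x[L_{\tau_A}]=\bP_x[T_0<\tau_A]\,\bE_0[L_{\tau_A}]\le R(0,A^c).
\]
Now take expectations in $L_{\tau_A}\le L_n+\mathds{1}_{\{\tau_A>n\}}(L_{\tau_A}-L_n)$ and apply the Markov property at time $n$. This gives
\[
R(0,A^c)\le g_n(0,0)+\bP_0[\tau_A>n]\,R(0,A^c),
\]
which rearranges to \eqref{exit}.
\end{proof}

To pass to return probabilities we use the following well-known facts.

\begin{lemma}\label{standard}
The sequence $(p_{2n}(0,0))_{n\ge0}$ is non-increasing. For every $n\in\N$ and every finite set $A\ni0$,
\begin{equation}\label{sandwich}
\frac{\bP_0[\tau_A>n]^2}{\VV(A)}\le p_{2n}(0,0)\le\frac{2g_n(0,0)}{n}.
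\end{equation}
\end{lemma}

\begin{proof}
We have $p_{2n}(0,0)=\sum_y p_n(y,0)^2\deg(y)$. The transition operator is a contraction of $\ell^2(V,\deg)$ and maps $p_n(\cdot,0)$ to $p_{n+1}(\cdot,0)$, which proves monotonicity. The upper bound follows, since $[0,n)$ contains at least $n/2$ even numbers. The lower bound comes from the Cauchy--Schwarz inequality:
\[
\bP_0[\tau_A>n]^2\le\bP_0[X_n\in A]^2=\Big(\sum_{y\in A}p_n(0,y)\deg(y)\Big)^2\le\VV(A)\,p_{2n}(0,0).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

From now on the graph is the $\beta$-LRP model, and all constants depend only on $\beta$. In Section \ref{inputs} we state the two resistance estimates and use them to control the walk at one fixed time. The theorem is deduced in Section \ref{conclusion}.

\subsection{Bounds at a fixed time}\label{inputs}

Let $R_{[0,N)}$ be the effective resistance in the subgraph induced by $[0,N)$, and let $\Lambda(N)=\max_{i,j\in[0,N)}\EE[R_{[0,N)}(i,j)]$.

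\begin{proposition}[Ding, Fan and Huang \cite{DFH25}]\label{DFH}
There are constants $C_*<\infty$ and $q,\varepsilon_0\in(0,1)$ such that, for all $N\in\N$,
\begin{gather}
\Lambda(N)\le C_*N^\delta,\label{R-upper}\\
\PP\big[R(0,[-N,N]^c)<\varepsilon N^\delta\big]\le\varepsilon^q\qquad\text{for }0<\varepsilon\le\varepsilon_0.\label{R-lower}
\end{gather}
\end{proposition}

The bound \eqref{R-upper} is the upper half of the estimate $\Lambda(N)\asymp N^\delta$, by which $\delta$ is constructed and \cite[Theorem 1.1]{DFH25} is proved; see \cite[Section 1.2]{DFH25}. The bound \eqref{R-lower} is \cite[Corollary 1.2]{DFH25}, where we have decreased $q$ if necessary.

We fix the constants
\[
K=2C_*+1,\qquad K'=K+1+3\mu,\qquad a=1+3/\delta,\qquad\lambda_0=\max\{2,1/\varepsilon_0\}.
\]

\begin{proposition}\label{fixed}
Let $n\in\N$ and $r=n^{1/(1+\delta)}$. Then
\begin{equation}\label{mean}
\EE[g_n(0,0)]\le Kr^\delta,
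\end{equation}
and for every $\lambda\ge\lambda_0$,
\begin{equation}\label{tail}
\PP\left[\tfrac18\lambda^{-a}\le r\,p_{2n}(0,0)\le2\lambda\right]\ge1-K'\lambda^{-q}.
\end{equation}
\end{proposition}

\begin{proof}
Take expectations in \eqref{average} with $A=[0,M)$, where $M=\lceil r\rceil\le2r$. Since $R(0,y)\le R_{[0,M)}(0,y)$ for $y\in A$, the bound \eqref{R-upper} gives
\[
\EE[g_n(0,0)]\le\frac nM+\Lambda(M)\le r^\delta+C_*(2r)^\delta\le Kr^\delta.
\]

For \eqref{tail}, take the longer interval $A=[-N,N]$, where $N=\lceil\lambda^{3/\delta}r\rceil\le2\lambda^{3/\delta}r$. Consider the three events
\[
g_n(0,0)\le\lambda r^\delta,\qquad R(0,A^c)\ge\lambda^{-1}N^\delta,\qquad\VV(A)\le\lambda N.
\]
The first fails with probability at most $K/\lambda$, by \eqref{mean} and Markov's inequality. The second fails with probability at most $\lambda^{-q}$, by \eqref{R-lower}. The third fails with probability at most $3\mu/\lambda$, because $\EE[\VV(A)]=(2N+1)\mu$. So all three hold with probability at least $1-K'\lambda^{-q}$.

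Suppose that they do. Then $R(0,A^c)\ge\lambda^2r^\delta$, and \eqref{exit} gives $\bP_0[\tau_A\le n]\le1/\lambda\le1/2$. By \eqref{sandwich},
\[
\frac{1}{8\lambda^{a}r}\le\frac1{4\lambda N}\le p_{2n}(0,0)\le\frac{2\lambda r^\delta}{n}=\frac{2\lambda}{r}.\qedhere
\]
\end{proof}

\subsection{Annealed and quenched bounds}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
As the model is translation invariant and $\Z$ is countable, it suffices to treat $x=0$.

We begin with (2). By \eqref{sandwich} and \eqref{mean},
\[
\EE[p_{2n}(0,0)]\le\frac2n\,\EE[g_n(0,0)]\le2Kn^{-\frac1{1+\delta}}.
\]
Next fix $\lambda\ge\lambda_0$ with $K'\lambda^{-q}\le1/2$. Then \eqref{tail} gives $\EE[p_{2n}(0,0)]\ge\frac1{16}\lambda^{-a}n^{-1/(1+\delta)}$ for every $n\in\N$.

For (1), apply \eqref{tail} with $n=2^k$ and $\lambda=k^{2/q}$, for all $k$ large enough that $\lambda\ge\lambda_0$. The failure probabilities are at most $K'k^{-2}$. Put $\gamma=2a/q$, so that $\gamma\ge2/q$. By the Borel--Cantelli lemma, almost surely
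\[
\tfrac18k^{-\gamma}\le2^{\frac{k}{1+\delta}}\,p_{2^{k+1}}(0,0)\le2k^{\gamma}\qquad\text{for all large }k.
\]
If $2^k\le n<2^{k+1}$, then $p_{2^{k+2}}(0,0)\le p_{2n}(0,0)\le p_{2^{k+1}}(0,0)$ by Lemma \ref{standard}. Hence almost surely, for all large $n$,
\[
\tfrac1{16}(k+1)^{-\gamma}\le n^{\frac1{1+\delta}}\,p_{2n}(0,0)\le4k^{\gamma}.
\]
Since $k+1\le2\log n$ for large $n$, this proves (1).

Taking logarithms in (1) and (2) gives the values of the two spectral dimensions.
\end{proof}

\end{document}
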